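\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}
\title{\bf A sharp connectivity threshold for bipartitions of digraphs with prescribed orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract:}
Let $D$ be a digraph of order $n$ in which every vertex is adjacent to at least $n-l$ others, and let $n_1,n_2\geq n/m$ with $n_1+n_2\leq n$. We prove that if $D$ is strongly $\max\{k+l+1,\,Cm(k+\log m)\}$-connected, where $C$ is an absolute constant, then it has disjoint vertex sets $V_1,V_2$ of sizes $n_1,n_2$ for which $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are all strongly $k$-connected. The term $k+l+1$ is exactly best possible for every $k\geq2$, and the other term is best possible up to the value of $C$. For $m=20$, Qi, Yan and Zhou had required connectivity $10^7k(k+l)^2\log(2kl)$. We also treat any number of parts with prescribed orders and prescribed vertices, and obtain a corrected form of a conjecture of the same authors.

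\vspace{1ex}
\noindent{\bf Keywords:} digraph, connectivity, partition, non-separating paths

\vspace{1ex}
\noindent{\bf AMS subject classifications.} 05C20, 05C40
}

\section{Introduction}

For a set $U$ of vertices of a digraph $D$, let $D[U]$ be the subdigraph induced by $U$. For disjoint vertex sets $V_1,\ldots,V_t$, let $D[V_1,\ldots,V_t]$ be the digraph on their union formed by the arcs of $D$ whose ends lie in different sets. We call $D$ \emph{strongly $k$-connected} if it has more than $k$ vertices and $D-S$ is strongly connected whenever $|S|<k$. The minimum degree of the underlying simple graph is denoted by $\delta(D)$. Thus a tournament of order $n$ has $\delta(D)=n-1$.

Thomassen asked whether every tournament of large enough connectivity splits into $t$ strongly $k$-connected subtournaments. K\"uhn, Osthus and Townsend \cite{KOT} showed that it does, and Gir\~ao and Letzter \cite{GL} reduced the required connectivity to $O(kt)$. Kang and Kim \cite{KK} considered digraphs with $\delta(D)\geq n-l$. They showed that connectivity $10^8qk^2l(k+l)^2tm^2\log m$ allows one to prescribe the order of each part, provided it is at least $n/(10tm)$, as well as up to $q$ of its vertices.

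Kim, K\"uhn and Osthus \cite{KKO} proved that, in a tournament of connectivity $10^9k^6\log(2k)$, the bipartite digraph between two such parts can be made strongly $k$-connected as well. Qi, Yan and Zhou combined the two directions.

\begin{theorem}[\cite{QYZ}]\label{thm:QYZ}
Let $D$ be a strongly $10^7k(k+l)^2\log(2kl)$-connected digraph of order $n$ with $\delta(D)\geq n-l$. For all integers $n_1,n_2\geq n/20$ with $n_1+n_2\leq n$, there are disjoint sets $V_1,V_2$ of sizes $n_1,n_2$ such that $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are strongly $k$-connected.
\end{theorem}

Two linear bounds have appeared very recently. The one of Jian, Gao and Zhou does not control the orders of the parts, and the one of Qi is restricted to tournaments.

\begin{theorem}[\cite{JGZ}]\label{thm:JGZ}
Let $t\geq 2$ and $k=k_1+\cdots+k_t$. Every strongly $100(k+l)$-connected digraph $D$ of order $n$ with $\delta(D)\geq n-l$ has a vertex partition $V_1,\ldots,V_t$ such that each $D[V_i]$ is strongly $k_i$-connected and $D[V_1,\ldots,V_t]$ is strongly $k$-connected.
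\end{theorem}

\begin{theorem}[\cite{Qi}]\label{thm:Qi}
For tournaments, the least connectivity that guarantees the conclusion of Theorem \ref{thm:QYZ} for all $n_1,n_2\geq n/m$ with $n_1+n_2=n$ is $\Theta(m(k+\log m))$.
\end{theorem}

Our main result determines the connectivity needed in Theorem \ref{thm:QYZ} exactly when $l$ is large, and up to a constant factor in all cases.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k,l,m,n,n_1,n_2\in\mathbb N$ with $n_1+n_2\leq n$ and $n_1,n_2\geq n/m$. Let $D$ be a strongly $K$-connected digraph of order $n$ with $\delta(D)\geq n-l$, where
\[
K\geq\max\{k+l+1,\ Cm(k+\log m)\}.
\]
Then there are disjoint sets $V_1,V_2\subseteq V(D)$ such that

\noindent(1) $|V_1|=n_1$ and $|V_2|=n_2$;

\noindent(2) $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are strongly $k$-connected.
\end{theorem}

Our second result allows any number of parts, and prescribed vertices.

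\begin{theorem}\label{thm:many}
There is an absolute constant $C$ with the following property. Let $t\geq2$ and $k,k_1,\ldots,k_t,l,n,n_1,\ldots,n_t\in\mathbb N$ with $\sum_in_i\leq n$, and put $r=n/(\sum_in_i-\max_in_i)$. Let $D$ be a strongly $K$-connected digraph of order $n$ with $\delta(D)\geq n-l$, let $Q_1,\ldots,Q_t\subseteq V(D)$ be disjoint, and suppose that
\[
K\geq l+C\Big(\max_{i}\frac{n}{n_i}(k_i+|Q_i|)+r(k+\log r)\Big).
\]
Then there are disjoint sets $V_1,\ldots,V_t\subseteq V(D)$ such that

\noindent(1) $Q_i\subseteq V_i$ and $|V_i|=n_i$ for every $i$;

\noindent(2) each $D[V_i]$ is strongly $k_i$-connected, and $D[V_1,\ldots,V_t]$ is strongly $k$-connected.
\end{theorem}

Choosing $n_1,n_2\geq n/4$ and $n_i\geq k_in/(4k)$ gives the conclusion of Theorem \ref{thm:JGZ} from connectivity $l+O(k)$. In the setting of Kang and Kim we have $r\leq20m$, so their bound drops to
\[
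l+O\big(tm(k+q)+m\log m\big).
\]
Conjecture 4.2 of \cite{QYZ} proposed the bound $O(ktlm)$ for this setting, with $D[V_1,\ldots,V_t]$ also strongly $k$-connected. It needs two corrections: a dependence on $q$ is necessary \cite{JGZ}, and so is the term $m\log m$, by Theorem \ref{thm:Qi}. Theorem \ref{thm:many} proves the conjecture with these corrections, and with $l$ as a summand instead of a factor.

Let $h(k,l,m)$ be the least integer $K$ that can replace the maximum in Theorem \ref{thm:main}. The lower bound below refines an example from \cite{JGZ}, namely a complete bipartite digraph together with some vertices joined to all others.

\begin{corollary}\label{cor}
Let $m\geq3$. Then $h(k,l,m)=\Theta(l+m(k+\log m))$. Moreover, if $k\geq2$ and $l\geq Cm(k+\log m)$, then
\[
h(k,l,m)=k+l+1.
\]
\end{corollary}
\begin{proof}
By Theorems \ref{thm:Qi} and \ref{thm:main}, it is enough to show that $h(1,l,m)>l$ and that $h(k,l,m)>k+l$ for $k\geq2$. Both examples contain disjoint independent sets $X,Y$ of size $l$. Suppose that $V_1,V_2$ is a partition of the vertex set satisfying (2) of Theorem \ref{thm:main}, and write
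\begin{equation}\label{eq:halves}
X_i=X\cap V_i,\quad Y_i=Y\cap V_i,\quad H_1=X_1\cup Y_2,\quad H_2=X_2\cup Y_1.
\end{equation}
No arc of $D[V_1,V_2]$ joins $H_1$ and $H_2$.

For $k=1$ take the complete bipartite digraph on $X\cup Y$, which is strongly $l$-connected. One of $H_1,H_2$ must be empty. Then $D[V_1]$ has no arcs, a contradiction.

For $k\geq2$ add three vertices $a,b,c$ and a set $U$ of $k-2$ vertices, so that $n=2l+k+1$. Include all arcs except those inside $X$, inside $Y$, from $a$ to $Y$, from $Y$ to $b$, from $b$ to $X$, and from $X$ to $c$. Then $\delta(D)=n-l$. Let $A,B$ be disjoint nonempty sets with no arc from $A$ to $B$. Either $A\subseteq X\cup\{b\}$ and $B\subseteq X\cup\{c\}$, or $A\subseteq Y\cup\{a\}$ and $B\subseteq Y\cup\{b\}$. As $bc$ and $ab$ are arcs, $|A|+|B|\leq l+1$. Hence $D$ is strongly $(k+l)$-connected.

If $H_1$ or $H_2$ is empty, then $X$ and $Y$ lie in different parts. Each part then needs $k$ of the other $k+1$ vertices, which is impossible. So both are nonempty. We may assume that $b\in V_1$, and we consider the strongly $2$-connected digraph $D[V_1,V_2]-U$. If $a\in V_2$, every arc entering $H_2$ starts at $c$. If $c\in V_2$, every arc leaving $H_1$ ends at $a$. If $a,c\in V_1$, then all out-neighbors of $a$ lie in $H_2$ and all in-neighbors of $c$ lie in $H_1$, so every path from $H_2$ to $H_1$ uses $b$. Each case is a contradiction.
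\end{proof}

The corresponding problem for undirected graphs, without the condition on the edges between the parts, was solved by Hajnal \cite{Haj} and Thomassen \cite{Tho}. See \cite{ZYG} for recent work on it.

Section 2 fixes notation and proves four lemmas. Theorems \ref{thm:main} and \ref{thm:many} are proved in Section 3, and Section 4 describes what remains open.

\section{Preliminaries and tools}
\subsection{Basic terminology}

Digraphs have no loops or parallel arcs, but may have cycles of length two. Paths are directed, and the \emph{length} of a path is its number of arcs. A digraph is \emph{bipartite} if its underlying graph is. We write $[h]=\{1,\ldots,h\}$, and logarithms have base $2$. For any vertex $v$ and any set $U$, let $N_U^+(v)$ and $N_U^-(v)$ be the sets of out- and in-neighbors of $v$ in $U$, and let $d_U^+(v)$ and $d_U^-(v)$ be their sizes. We omit $U$ when $U=V(D)$. The condition $\delta(D)\geq n-l$ says that each vertex is non-adjacent to at most $l$ vertices, itself included. If vertices are colored $1$ and $2$, a path is \emph{alternating} when consecutive vertices have different colors.

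We abbreviate ``strongly $\lceil\kappa\rceil$-connected'' to \emph{$\kappa$-strong}. A digraph with more than $\lceil\kappa\rceil$ vertices is $\kappa$-strong if and only if at least $\kappa$ vertices lie outside $A\cup B$ whenever $A,B$ are disjoint nonempty sets with no arc from $A$ to $B$. A $\kappa$-strong digraph remains $\kappa$-strong when we add a vertex with at least $\kappa$ out-neighbors and at least $\kappa$ in-neighbors in it.

For a binomial random variable $\xi$ we use the Chernoff bounds $\mathbb P(\xi\leq\mathbb E\xi/2)\leq e^{-\mathbb E\xi/8}$ and $\mathbb P(\xi\geq2a)\leq e^{-a/3}$ for $a\geq\mathbb E\xi$.

\subsection{Some lemmas}

\begin{lemma}\label{lem:degree}
Let $D$ have order $n$ and $\delta(D)\geq n-l$, and let $\emptyset\neq U\subseteq V(D)$. Then some $u\in U$ has $d_U^-(u)\geq(|U|-l)/2$. For every $d\geq 0$, at most $2d+l$ vertices $u\in U$ have $d_U^+(u)\leq d$.
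\end{lemma}
\begin{proof}
Any $a$ vertices span at least $a(a-l)/2$ arcs. Apply this to $U$ and to $\{u\in U:d_U^+(u)\leq d\}$.
\end{proof}

The next lemma will make our union bounds independent of $n$.

\begin{lemma}\label{lem:sum}
Let $w_1,\ldots,w_a\in[w_0,\infty]$, where $w_0>0$, and suppose that for every $d>0$ at most $\lambda d$ of these numbers are at most $d$. If $\rho w_0\geq1$, then $\sum_{i=1}^ae^{-\rho w_i}\leq2\lambda w_0e^{-\rho w_0}$.
\end{lemma}
\begin{proof}
As $e^{-\rho w_i}=\int_{w_i}^\infty\rho e^{-\rho x}\,dx$, the sum is at most $\int_{w_0}^\infty\lambda x\rho e^{-\rho x}\,dx=\lambda(w_0+1/\rho)e^{-\rho w_0}$.
\end{proof}

A family of disjoint paths of minimum total length arranges the digraph into levels. This interval representation is due to Jian, Gao and Zhou \cite[Lemma 2.5]{JGZ}. We also need the levels to be large, so we include a proof.

\begin{lemma}\label{lem:levels}
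Let $D$ be $K$-strong, and let $A,B$ be sets of $M$ vertices each, not necessarily disjoint, where $1\leq M\leq K$. Then there are disjoint paths $R_1,\ldots,R_M$ from $B$ to $A$, an integer $h\geq1$, and nonempty integer intervals $I(v)\subseteq[h]$ for $v\in V(D)$, such that

\noindent(i) $\min I(v)\leq\max I(u)+1$ for every arc $uv$;

\noindent(ii) the intervals along each $R_i$ partition $[h]$ in increasing order;

\noindent(iii) $|I(v)|=1$ for every vertex $v$ on none of the paths;

\noindent(iv) if $L_j$ is the set of vertices $v$ on none of the paths with $I(v)=\{j\}$, then $|L_j|\geq K-M$ for $1<j<h$.
\end{lemma}
\begin{proof}
Replace each vertex $v$ by an arc $v^-v^+$ of capacity $1$ and cost $1$. Add arcs of infinite capacity and cost $0$ from $u^+$ to $v^-$ for each arc $uv$ of $D$, from a source to $b^-$ for $b\in B$, and from $a^+$ to a sink for $a\in A$. By Menger's theorem there is a flow of value $M$. An integral one of minimum cost has no cycles, and gives the paths $R_i$.

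By the optimality conditions for minimum cost flows (see \cite{AMO}), there is an integer function $\phi$, zero at the source, with the following property. For each arc $xy$ of the network, $\phi(y)-\phi(x)$ is at most its cost if it is unsaturated, and at least its cost if it carries flow. Let $h$ be the value of $\phi$ at the sink. Put $I(v)=[\phi(v^-)+1,\phi(v^+)]$ on the paths and $I(v)=\{\phi(v^-)+1\}$ elsewhere. Since $\max I(u)\geq\phi(u^+)$ for all $u$, (i)--(iii) hold. They still hold after values below $1$ are replaced by $1$ and values above $h$ by $h$.

Now choose intervals satisfying (i)--(iii) with $h$ least. Both $\{1\}$ and $\{h\}$ occur as intervals, since otherwise we could merge the first two or the last two elements of $[h]$. For $1<j<h$, no arc goes from a vertex whose interval lies below $j$ to one whose interval lies above $j$. So at least $K$ intervals contain $j$, and exactly $M$ of them belong to the paths.
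\end{proof}

Our last lemma is proved by sampling and deletion. Related selection arguments appear in \cite{GL,Qi,JGZ}.

\begin{lemma}\label{lem:select}
Let $c>1$ and $\lambda\geq1$. Let $R_1,\ldots,R_a$ be disjoint sets, and let $\mathcal S$ be a family of at most $\lambda a$ finite sets with $|S|\geq4c$ and $|S\setminus R_j|\geq2c$ for all $S\in\mathcal S$ and $j\in[a]$. Then there is $J\subseteq[a]$ with $|J|\geq a/(64\lambda)$ such that each $S\in\mathcal S$ has at least $c$ elements outside $\bigcup_{j\in J}R_j$.
\end{lemma}
\begin{proof}
Choose each $R_j$ independently with probability $p=1/(32\lambda)$. Fix $S\in\mathcal S$. Partition it into blocks, namely the nonempty sets $S\cap R_j$ and singletons for the other elements, and list the blocks by decreasing size. Let $g$ be least such that the first $g$ blocks have at least $c$ elements in total, and let $w$ be the total size of the later blocks. Call $S$ \emph{bad} if the chosen sets cover more than $w/2$ elements of the later blocks.

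If $g=1$, then $w\geq2c$ by hypothesis, and $S$ is bad with probability at most $2p$ by Markov's inequality. If $g\geq2$, the first $g$ blocks have fewer than $2c$ elements. So again $w\geq2c$, and each later block has size at most $w/g$. The number of covered elements in the later blocks has mean at most $w/4$ and variance at most $pw^2/g$. By Chebyshev's inequality, $S$ is bad with probability at most $16p/g$.

For each bad $S$, discard the chosen sets that meet its first $g$ blocks. Afterwards every member of $\mathcal S$ has at least $c$ uncovered elements. By independence, the expected number of sets discarded because of $S$ is at most $pg\cdot16p/g=16p^2$. So the expected number that remain is at least $pa-16p^2\lambda a=a/(64\lambda)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:many}}

\textbf{Outline of the proof.} We distinguish whether or not $D$ can be made bipartite by deleting few vertices. If it cannot, we prove the following theorem, in which $l$ may be as large as the connectivity.

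\begin{theorem}\label{thm:far}
There is an absolute constant $C_0$ with the following property. Let $t,k,k_i,n,n_i,Q_i,r$ be as in Theorem \ref{thm:many}, and put $s=k+\sum_i(k_i+|Q_i|)$. Let $K$ be an integer with
\[
K\geq C_0r(k+\log r)\quad\text{and}\quad K\geq C_0(k_i+|Q_i|)n/n_i\ \text{ for all }i\in[t].
\]
Let $D$ be a $K$-strong digraph of order $n$ with $\delta(D)\geq n-K$, and suppose that $D-Z$ is not bipartite whenever $|Z|\leq C_0s$. Then the conclusion of Theorem \ref{thm:many} holds.
\end{theorem}

As in \cite{KOT,KKO,GL,QYZ}, we join small almost dominating sets by disjoint paths. In Subsection 3.1 we find paths whose removal leaves a highly connected digraph, in which every vertex of $D$ has many neighbors. (For non-separating paths in tournaments, see \cite[Theorem 1.2]{KKO}.) In Subsection 3.2 we attach the dominating sets to these paths by short paths of the correct parity. The resulting structures are called \emph{connectors}. In Subsection 3.3 we distribute the other vertices, first at random, as in \cite{GL,Qi,JGZ}, and then by a matching that fixes the orders.

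Subsection 3.4 treats almost bipartite digraphs and explains the value $k+l+1$. There the task is to join the two sets $H_1,H_2$ of (\ref{eq:halves}) by $k$ disjoint alternating paths in each direction.

In Subsections 3.1--3.3 we work under the hypotheses of Theorem \ref{thm:far}, with $V=V(D)$ and $Q=\bigcup_iQ_i$. The constants implicit in $O(\cdot)$ are absolute and do not depend on $C_0$, which is taken sufficiently large. Note that $s\leq2K/C_0$ and $n>K\geq C_0$.

\subsection{Construction of non-separating paths}

Given $F\subseteq V$, call a vertex $b\in V$ \emph{out-low} if at most $3K$ vertices $x\in F$ satisfy $d_F^+(x)<d_F^+(b)-2K$. Define \emph{in-low} in the same way using $d_F^-$.

\begin{claim}\label{cl:paths}
There are disjoint paths $P_1,\ldots,P_s$ such that, with $F=V\setminus\bigcup_iV(P_i)$,

\noindent(i) $D[F]$ is $K/20$-strong, and $d_F^+(v),d_F^-(v)\geq K/10$ for all $v\in V$;

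\noindent(ii) for all $i$ and $d>0$, only $O(d/K)$ vertices $v$ of $P_i$ have $\min\{d_F^+(v),d_F^-(v)\}\leq d$; in particular, $P_i$ has $O(n/K)$ vertices;

\noindent(iii) each $P_i$ starts at an out-low vertex and ends at an in-low vertex.
\end{claim}
\begin{proof}
Let $M=320000s\leq K/200$. Let $B$ consist of $M$ vertices of smallest out-degree, and $A$ of $M$ vertices of smallest in-degree. Apply Lemma \ref{lem:levels}, and put $F_0=L_1\cup\cdots\cup L_h$. Let $X^+$ consist of the first four vertices of every $R_j$, and $X^-$ of the last four (all vertices, if there are fewer). Put $X=X^+\cup X^-$, so that $|X|\leq8M\leq K/25$. Each statement about out-neighbors below has a counterpart for in-neighbors, obtained by reversing the arcs and the order of the levels.

\textbf{Step 1. Degrees into $F_0$.} If $\min I(v)\geq j\geq5$, then $v$ has no in-neighbor in $L_1\cup\cdots\cup L_{j-2}$. Hence
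\begin{equation}\label{eq:deep}
d_{F_0}^+(v)\geq(j-3)(K-M)-K\geq jK/10.
\end{equation}
For $j\geq 5$ this applies to the $j$th vertex of each path. We also have
\begin{equation}\label{eq:low}
d_{F_0}^+(x)\geq d^+(b)-2K\quad\text{for all }b\in B\text{ and }x\in V\setminus X^+.
\end{equation}
Indeed, if $x\in L_j$ with $j\leq4$, then $x\notin B$ and $x$ has at most five out-neighbors on each path, so $d_{F_0}^+(x)\geq d^+(b)-5M$. Otherwise $\min I(x)\geq5$, and we pick $y\in L_2$. The set $N_{F_0}^+(y)$ lies in $L_1\cup L_2\cup L_3$, so it contains no in-neighbor of $x$. Thus $d_{F_0}^+(x)\geq d_{F_0}^+(y)-K\geq d^+(b)-5M-K$.

\textbf{Step 2. $D[F_0]$ is $K/2$-strong.} Each path has at most $h\leq2+n/(K-M)\leq4n/K$ vertices, so $|F_0|\geq0.98n>\lceil K/2\rceil$. Let $A',S,B'$ partition $F_0$, with $A',B'$ nonempty and no arc from $A'$ to $B'$. Choose $a\in A'\cap L_i$ with $i$ largest and $b\in B'\cap L_j$ with $j$ smallest.

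If $i\geq j+7$, all but at most $2K$ vertices of $L_{j+2}\cup\cdots\cup L_{j+5}$ lie in $N^+(a)\cap N^-(b)$, and hence in $S$. Then $|S|\geq4(K-M)-2K\geq K$.

If $i\leq j+6$, add to $A'$ the path vertices $v$ with $\max I(v)\leq j-2$, and add to $B'$ those with $\min I(v)\geq j+8$. There is still no arc from $A'$ to $B'$. The intervals of the remaining path vertices meet $[j-1,j+7]$, so there are at most $9M$ such vertices. Therefore $|S|\geq K-9M\geq K/2$.

\textbf{Step 3. Rerouting.} Say that $x\in X^+$ is \emph{out-tied} to $j$ if fewer than $K/4$ of its out-neighbors lie outside $R_j$. This holds for at most one $j$. Define \emph{in-tied} for vertices of $X^-$ analogously. An \emph{entry} of $R_j$ is its first vertex, or an out-neighbor on $R_j$ of a vertex out-tied to $j$. An \emph{exit} is its last vertex, or an in-neighbor on $R_j$ of a vertex in-tied to $j$.

Take a shortest subpath of $R_j$ from an entry to an exit. It contains only one entry and only one exit. If it does not start in $B$, its first vertex has an in-neighbor $x$ out-tied to $j$, and we prepend the initial segment up to $x$ of the path containing $x$. Treat the other end in the same way. The resulting walk contains a path $R_j'$ from $B$ to $A$, all of whose vertices lie on the chosen subpath or in $X$.

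Let $x\in X^+$. If $x$ is out-tied to $j$, it has at least $K-1-|X|$ out-neighbors outside $R_j'$. If not, it has at least $K/4-|X|$. Both numbers are at least $K/5$.

Each $R_j'$ meets at most three of the paths $R_i$. Each $R_i$ meets at most nine of the paths $R_j'$, since this requires $j=i$ or a vertex of $R_i$ tied to $j$. So each $R_j'$ meets at most $24$ others, and at least $M/25$ of them are pairwise disjoint. Apply Lemma \ref{lem:select} to these, with $c=K/10$, $\lambda=200$, and the sets $N^+(x)$ for $x\in X^+$ and $N^-(x)$ for $x\in X^-$. We obtain at least $M/(25\cdot64\cdot200)=s$ paths. Let $P_1,\ldots,P_s$ be $s$ of them.

Now $F\supseteq F_0$. The bound $d_F^+(v)\geq K/10$ holds on $X^+$ by the selection, on $F_0$ by Step 2, and elsewhere by (\ref{eq:deep}). By Step 2 and (\ref{eq:deep}), $D[F\setminus X]$ is $K/2$-strong. Every vertex has at least $K/10-|X|\geq K/20$ out-neighbors and as many in-neighbors in $F\setminus X$, which gives (i). On each $R_j$, at most $4+10d/K$ vertices have $d_F^+(v)\leq d$ by (\ref{eq:deep}), and none do if $d<K/10$. This gives (ii). Finally, (iii) follows from (\ref{eq:low}).
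\end{proof}

\subsection{Construction of connectors}

Fix $F$ and $P_1,\ldots,P_s$ as in Claim \ref{cl:paths}. The next claim is the only place where we use that $D$ is far from bipartite.

\begin{claim}\label{cl:parity}
Let $W\subseteq V$ with $|W|\leq\min\{K/100,C_0s/2\}$, and let $x,b\in W$ be distinct, with $b$ out-low. Then there are paths from $x$ to $b$ of both parities that have length $O(1)$ and have all internal vertices in $F\setminus W$.
\end{claim}
\begin{proof}
We first ignore parity and prove the following.

$(*)$ If $|W'|\leq K/40$, $u\neq z$ and $z$ is out-low, then there is a path from $u$ to $z$ of length at most $250$ with all internal vertices in $F\setminus W'$.

We measure distances in the $K/40$-strong digraph $D[(F\setminus W')\cup\{u,z\}]$. If $z$ is at distance $j$ from a vertex $y$, then there are at least $K/40$ vertices at each of the distances $1,\ldots,j-1$ from $y$. Suppose that $z$ is at distance more than $121$ from $u$. Then more than $3K$ vertices of $F$ are within distance $121$ from $u$. One of them, say $y$, has $d_F^+(y)\geq d_F^+(z)-2K$. Let $j$ be the distance from $y$ to $z$, and assume $j\geq3$. At least $d_F^+(y)+(j-4)K/40-1$ vertices of $F$ are at distances $1,\ldots,j-2$ from $y$. None of them is an in-neighbor of $z$, so
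\[
d_F^+(z)\geq d_F^+(y)+(j-4)K/40-1-K.
\]
Hence $j\leq124$, which proves $(*)$.

Next we find an odd cycle $\Gamma$ of length $O(1)$ in the underlying graph of $D[F\setminus W]$, all of whose vertices are out-low. Suppose first that $|F|>3K$. The $3K$ vertices of $F$ with smallest $d_F^+$ are out-low, and more than $2K$ of them lie outside $W$. Since $\delta(D)\geq n-K$, three of these are pairwise adjacent. Suppose now that $|F|\leq3K$, so that every vertex is out-low. As $|V\setminus F|=O(sn/K)\leq n/4$, we have $n\leq4K$, and so $|V\setminus F|=O(s)\leq C_0s/2$. Thus $D[F\setminus W]$ is not bipartite. Its diameter is at most $250$ by $(*)$, so a breadth-first search in its underlying graph gives $\Gamma$.

By repeated use of $(*)$, choose for each $z\in V(\Gamma)$ a path from $x$ to $z$ and a path from $z$ to $b$, of lengths $f(z),f'(z)\leq250$, whose interiors are pairwise disjoint and lie in $F\setminus(W\cup V(\Gamma))$. Since $\Gamma$ is odd, one of its edges comes from an arc $zz'$ with $f(z)\equiv f(z')\pmod2$. We obtain paths from $x$ to $b$ of lengths $f(z')+f'(z')$ and $f(z)+1+f'(z')$, and these have different parities.
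\end{proof}

To handle induced and bipartite subdigraphs together, we put $D[U,U]=D[U]$.

\begin{definition}\label{def:connector}
(Connector) A connector is a set $G\subseteq V$, partitioned into nonempty sets $G^1$ and $G^2$, together with at most four subsets of $V$ for each $v\in V$, called the test sets of $v$, such that the following holds. If $U_1\supseteq G^1$ and $U_2\supseteq G^2$ are equal or disjoint, and every test set of every vertex of $U_1\cup U_2$ meets both $U_1$ and $U_2$, then $D[U_1,U_2]$ is strongly connected.
\end{definition}

Let $w_G(v)$ be the least size of a test set of $v$ for the connector $G$, with $w_G(v)=\infty$ if $v$ has no test set.

\begin{claim}\label{cl:connectors}
There are $s-|Q|$ disjoint connectors in $V\setminus Q$ such that each of them, say $G$, has the following properties.

\noindent(i) $|G|=O(n/K)$.

\noindent(ii) For every $v\in V$ we have $w_G(v)\geq K/40$, and the test sets of $v$ avoid $v$, $Q$ and all the connectors.

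\noindent(iii) For every $d>0$, only $O(d)$ vertices have $w_G(v)\leq d$, and only $O(d/K)$ of them lie in any one connector.
\end{claim}
\begin{proof}
Take $s-|Q|$ of the paths $P_i$ that avoid $Q$. We extend them to connectors one at a time. Let $W$ consist initially of $Q$ and the ends of these paths. Each path will receive $O(1)$ new vertices from $F\setminus W$, and each new vertex is put into $W$ as soon as it is chosen. So $|W|=O(s)$ throughout, and Claim \ref{cl:parity} always applies. Let $P$ be the current path, from $b$ to $a$, and color it alternately with $1$ and $2$.

\textbf{Step 1. Almost dominating sets.} Choose two vertices $x_1,x_2\in F\setminus W$ with largest $d_F^-$. For $c\in\{1,2\}$ put $T_c(v)=N^+(v)\cap N_F^-(x_c)$. We show that
\begin{equation}\label{eq:two}
|\{v\in F:|T_c(v)|\leq d\}|\leq4d+5K\quad\text{for all }d>0.
\end{equation}
By Lemma \ref{lem:degree}, at most $2d+K$ of these vertices lie in $N_F^-(x_c)$. At most $K$ lie in $W$. Let $U$ be the set of the others. If $U\neq\emptyset$, some $u\in U$ has at least $(|U|-K)/2$ in-neighbors in $U$. It also has at least $d_F^-(x_c)-d-K$ in-neighbors in $N_F^-(x_c)$. Since $d_F^-(u)\leq d_F^-(x_c)$, we get $|U|\leq2d+3K$, and (\ref{eq:two}) follows.

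Let $F_1=\{v\in F:|T_1(v)|,|T_2(v)|>K\}$, so that $|F\setminus F_1|\leq18K$. Let $F_2$ be the set of $v\in F\setminus F_1$ with $d_{F_1}^+(v)\geq K/20$, and let $E=F\setminus(F_1\cup F_2)$. Each vertex of $E$ has at least $K/10-K/20-K/100=K/25$ out-neighbors in $F\setminus(F_1\cup W)$. So for every nonempty $E'\subseteq E$, some vertex of $F\setminus W$ has at least $|E'|/450$ in-neighbors in $E'$. Since $|E|\leq18K$, we can greedily choose a set $Y_1$ of $O(1)$ new vertices such that all but at most $K/40$ vertices of $E$ have an out-neighbor in $Y_1$. Then choose a second such set $Y_2$. Let $F_3$ be the set of vertices of $E$ with out-neighbors in both $Y_1$ and $Y_2$, and put $F'=F_1\cup F_2\cup F_3$. Then $|F\setminus F'|\leq K/20$.

\textbf{Step 2. Paths and test sets.} Give color $c$ to $Y_c\cup\{x_c\}$. Using Claim \ref{cl:parity}, join each of these vertices to $b$ by a path of length $O(1)$ with new internal vertices, whose parity lets us color it alternately. We assign to $v\in V$ the test sets
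\[
T_1(v)\text{ and }T_2(v)\ \text{ if }v\in F_1,\qquad N_{F_1}^+(v)\ \text{ if }v\in F_2,\qquad N_{F'}^+(v)\ \text{ if }v\in V\setminus F',
\]
and none if $v\in F_3$. The last of these sets has size at least $d_F^+(v)/2$, and all have size at least $K/20$.

Now repeat Steps 1 and 2 with all arcs reversed and with $a$ in place of $b$. This gives each vertex at most two more test sets. Let $G^c$ be the set of all vertices given color $c$ while treating $P$.

\textbf{Step 3. Verification.} Let $U_1,U_2$ be as in Definition \ref{def:connector}, and let $v\in U_c$. In $D[U_1,U_2]$, every vertex of $Y_1\cup Y_2\cup\{x_1,x_2\}$ reaches $b$. If $v\in F_1$, then $v$ reaches $x_c$ through a vertex of $T_c(v)\cap U_{3-c}$. If $v\in F_2$, it has an out-neighbor in $F_1\cap U_{3-c}$. If $v\in F_3$, it has one in $Y_{3-c}$. Otherwise it has one in $F'\cap U_{3-c}$. Hence every vertex reaches $b$. Symmetrically, $a$ reaches every vertex. Since $P$ leads from $b$ to $a$, the set $G$ is a connector.

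When all connectors have been built, delete $W$ from every test set. This preserves the property in Definition \ref{def:connector}, and each test set keeps at least half of its vertices. So (ii) holds, and (i) follows from Claim \ref{cl:paths}(ii). In (iii) we may assume $d\geq K/40$. Vertices of $F$ contribute $O(d)$, by (\ref{eq:two}), the bound $|F\setminus F_1|\leq18K$ and their reversed versions. Each of the $s\leq K$ paths contributes $O(d/K)$, by Claim \ref{cl:paths}(ii). As a connector has only $O(1)$ vertices off its path, (iii) follows.
\end{proof}

\subsection{Construction of the sets $V_1,\ldots,V_t$}

Put $\mu_i=Kn_i/n$ and $\mu=K/r$. Then
\[
C_0(k_i+|Q_i|)\leq\mu_i\leq n_i\quad\text{and}\quad C_0(k+\log r)\leq\mu\leq K.
\]
Since $\mu=\sum_i\mu_i-\max_i\mu_i$, we have $t\leq2\mu/C_0$. By adding the indices one at a time to the lighter of two groups, we obtain a partition $[t]=J_1\cup J_2$ with $\sum_{i\in J_c}\mu_i\geq\mu/2$ for $c=1,2$.

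Among the connectors of Claim \ref{cl:connectors}, declare $k_i$ to be of \emph{type $i$} for each $i\in[t]$, and call the other $k$ \emph{crossing}. For each crossing connector $G$ and each $c$, allocate $G^c$ to an index in $J_c$, in such a way that index $i$ receives at most $\lceil2k\mu_i/\mu\rceil\leq3\mu_i/C_0$ sets. Let $B_i$ be the union of $Q_i$, the connectors of type $i$, and the sets allocated to $i$. Then $B_i\setminus Q_i$ lies in at most $4\mu_i/C_0$ connectors, so $|B_i|=O(n_i/C_0)\leq n_i/6$.

Form disjoint random sets $A_1,\ldots,A_t$ as follows. Independently, each vertex outside $\bigcup_iB_i$ joins $A_i$ with probability $p_i=n_i/(8n)$, and joins no set with the remaining probability. Say that $i$ \emph{accepts} $v$ if, for every connector of type $i$, every test set of $v$ has at least $k_i$ vertices in $A_i$. Otherwise $i$ \emph{rejects} $v$.

\begin{claim}\label{cl:random}
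With positive probability, the following statements all hold.

\noindent(i) For every $i$, we have $|A_i|\leq n_i/3$, and $i$ accepts all of $A_i\cup B_i$ and rejects at most $n/4$ vertices.

\noindent(ii) For every $v\in V$, the sum of $n_i$ over the indices $i$ rejecting $v$ is at most $n/4$.

\noindent(iii) Every test set of every crossing connector has at least $k$ vertices in $\bigcup_{i\in J_c}A_i$ for $c=1,2$.
\end{claim}
\begin{proof}
A union bound over $i$ in (i) would cost a factor $\log t$ in the connectivity. We avoid it by exposing $A_1,\ldots,A_t$ in order. Let $\mathcal E_i$ be the event that $A_1\cup\cdots\cup A_i$ covers at most half of every test set. Thus $\mathcal E_0$ is certain, and $\mathcal E_t$ implies every $\mathcal E_i$. Put $\gamma=1/5120$.

Condition on any outcome of $A_1,\ldots,A_{i-1}$ in $\mathcal E_{i-1}$. The vertices not yet assigned join $A_i$ independently, with a probability between $p_i$ and $8p_i/7$. For a test set $T$, the mean of $|T\cap A_i|$ is at least $p_i|T|/2\geq\mu_i/640\geq2k_i$. So $i$ rejects $v$ with conditional probability at most
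\[
\varepsilon_i(v)=4\sum_{G\text{ of type }i}e^{-p_iw_G(v)/16}.
\]
Claim \ref{cl:connectors} and Lemma \ref{lem:sum}, with $w_0=K/40$, give
\[
\sum_{v\in V}\varepsilon_i(v)=O(\mu_iKe^{-\gamma\mu_i})\quad\text{and}\quad\sum_{v\in B_i}\varepsilon_i(v)=O(\mu_i^2e^{-\gamma\mu_i}).
\]
Whether $v\in A_i$ is independent of whether $i$ rejects $v$, because $v$ lies in none of its own test sets. As $p_iK=\mu_i/8$, the expected number of rejected vertices in $A_i\cup B_i$ is $O(\mu_i^2e^{-\gamma\mu_i})$. Also $|A_i|>n_i/3$ has probability at most $e^{-n_i/18}$. Since $\mu_i\geq C_0$ and $K<n$, Markov's inequality shows that (i) holds for $i$ with conditional probability at least $1/2$. Multiplying over $i$, we get
\begin{equation}\label{eq:good}
\mathbb P(\text{(i) holds or }\mathcal E_t\text{ fails})\geq2^{-t}.
\end{equation}

We now bound the probabilities of three bad events. First, more than half of a test set $T$ is covered with probability at most $e^{-|T|/12}$. There are at most $K$ connectors, so by Lemma \ref{lem:sum} the event $\mathcal E_t$ fails with probability $O(K^2e^{-K/480})$.

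Second, let $w(v)=\min_Gw_G(v)$ over all connectors. Only $O(Kd)$ vertices have $w(v)\leq d$. Since $4k_i\leq e^{\gamma\mu_i/2}$, we have $\varepsilon_i(v)\leq e^{-p_iw(v)/32}$. Let $J\subseteq[t]$ with $\sum_{i\in J}n_i>n/4$. By successive conditioning, the probability that $\mathcal E_t$ holds and all $i\in J$ reject $v$ is at most $\prod_{i\in J}\varepsilon_i(v)\leq e^{-w(v)/1024}$. Summing over $J$ and $v$, we see that $\mathcal E_t$ holds and (ii) fails with probability $O(2^tK^2e^{-K/40960})$.

Third, the expected number of vertices of a test set $T$ in $\bigcup_{i\in J_c}A_i$ is at least $|T|/(16r)\geq2k$. So (iii) fails for $T$ with probability at most $2e^{-|T|/(128r)}$. By Lemma \ref{lem:sum}, it fails for some $T$ with probability $O(kKe^{-\gamma\mu})$. Here $kK\leq r\mu^2\leq2^{\mu/C_0}\mu^2$.

Since $C_0\leq\mu\leq K$ and $t\leq2\mu/C_0$, these three probabilities sum to less than $2^{-t}$ when $C_0$ is large. Together with (\ref{eq:good}), this proves the claim.
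\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Fix an outcome as in Claim \ref{cl:random}, and let $L=V\setminus\bigcup_i(A_i\cup B_i)$. As $|A_i\cup B_i|\leq n_i/2$, we have $|L|\geq n/2$. Create $n_i-|A_i\cup B_i|$ places for each index $i$, open to the vertices that $i$ accepts. Create $n-\sum_in_i$ further places, open to all vertices. There are $|L|$ places in total. By Claim \ref{cl:random}(i) and (ii), the bipartite graph joining each vertex of $L$ to its open places has minimum degree at least $|L|-n/4\geq|L|/2$. By Hall's theorem it has a perfect matching. Let $V_i$ consist of $A_i\cup B_i$ and the vertices matched to places of $i$. Then $Q_i\subseteq V_i$, $|V_i|=n_i>k_i$, and $i$ accepts every vertex of $V_i$.

If $|S|<k_i$, some connector of type $i$ avoids $S$. Definition \ref{def:connector} with $U_1=U_2=V_i\setminus S$ shows that $D[V_i]-S$ is strongly connected. If $|S|<k$, some crossing connector avoids $S$. By Claim \ref{cl:random}(iii) we may apply Definition \ref{def:connector} with $U_c=\bigcup_{i\in J_c}V_i\setminus S$. So $D[U_1,U_2]$ is a strongly connected spanning subdigraph of $D[V_1,\ldots,V_t]-S$. Finally, $\sum_in_i\geq\mu>k$.
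\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Take $C>C_0$. The hypothesis gives $K\geq l+Cs$. Suppose that $D-Z$ is bipartite and $|Z|\leq C_0s$. Then the out-neighbors in $D-Z$ of any of its vertices form an independent set of size at least $K-|Z|>l$, contrary to $\delta(D)\geq n-l$. Hence Theorem \ref{thm:far} applies.
\end{proof}

\subsection{Coloring of almost bipartite digraphs}

We now prove Theorem \ref{thm:main}, with $C\geq1000C_0$ sufficiently large. Consider Theorem \ref{thm:far} with $t=2$, $k_1=k_2=k$ and $Q_1=Q_2=\emptyset$, so that $r\leq m$ and $s=3k$. It gives the result unless $D-Z_0$ is bipartite for some $Z_0$ with $|Z_0|\leq3C_0k$. So assume that there is such a set, and let $X_0,Y_0$ be the two classes of $D-Z_0$.

\begin{claim}\label{cl:reps}
There is a partition $X,Y,Z$ of $V(D)$, with $X,Y$ independent and $|Z|\leq15C_0k$, such that the nonempty sets among $N_X^+(z),N_X^-(z),N_Y^+(z),N_Y^-(z)$, for all $z\in Z$, have a system of distinct representatives.
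\end{claim}
\begin{proof}
Form the bipartite incidence graph between the $4|Z_0|$ sets $N_{X_0}^\pm(z),N_{Y_0}^\pm(z)$ with $z\in Z_0$ and the vertices of $X_0\cup Y_0$. By K\"onig's theorem, it has a vertex cover consisting of one end of each edge of a maximum matching. Let $W$ be the part of this cover in $X_0\cup Y_0$, so that $|W|\leq4|Z_0|$. Any of the sets that is not contained in $W$ belongs to the cover, and is therefore matched to a vertex outside $W$. Put $Z=Z_0\cup W$, $X=X_0\setminus W$ and $Y=Y_0\setminus W$. For $z\in W$, two of its four sets are empty and the other two have size at least $K-|Z|>4|Z|$. So their representatives can be chosen greedily.
\end{proof}

We speak of the \emph{in-representatives} and \emph{out-representatives} of $z\in Z$. Let $Z^*$ consist of $Z$ and all representatives. Then
\begin{equation}\label{eq:sizes}
|Z^*|\leq75C_0k\leq K/(10m)\quad\text{and}\quad K-|Z|\leq|X|,|Y|\leq l\leq K.
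\end{equation}
Whenever $Z$ is colored with $1$ and $2$, we give the representatives of each $z$ the color opposite to that of $z$. We use the notation (\ref{eq:halves}), with $V_c$ the set of vertices of color $c$.

A \emph{route} is an alternating path $uz_1\cdots z_jv$, where $j\geq1$, all $z_i$ lie in $Z$, $u$ is an in-representative of $z_1$, and $v$ is an out-representative of $z_j$. It is \emph{forward} if it goes from $H_1$ to $H_2$, and \emph{backward} if it goes from $H_2$ to $H_1$. Routes with disjoint interiors are disjoint. Changing the colors of all internal vertices turns a forward route into a backward one, and conversely.

\begin{claim}\label{cl:routes}
Some coloring of $Z$ has $k$ disjoint forward routes and also $k$ disjoint backward routes.
\end{claim}
\begin{proof}
Call $z\in Z$ a \emph{switch} if it has an in-neighbor in one of $X,Y$ and an out-neighbor in the other. Let $\sigma$ be the number of switches. Every $z\in Z$ has both an in-neighbor and an out-neighbor in $X\cup Y$. So if $z$ is not a switch, it has no neighbor in $X$ or no neighbor in $Y$. Since $X$ is nonempty and independent, at most $l-|X|$ vertices of $Z$ have no neighbor in $X$. The same holds for $Y$. Therefore
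\begin{equation}\label{eq:switches}
\sigma\geq n-2l.
\end{equation}
Each switch is the only internal vertex of a route between $X$ and $Y$. Fix one such route for each switch. Its ends have the same color, so it is forward or backward. Color $Z$ so that all these $\sigma$ routes are forward.

Let $\nu$ be the maximum number of disjoint backward routes in this coloring. The interiors of backward routes are the alternating paths in $D[Z]$ from a vertex with an in-representative in $H_2$ to a vertex with an out-representative in $H_1$. By Menger's theorem, some $S\subseteq Z$ with $|S|=\nu$ meets all of them.

Extend the coloring temporarily to $V(D)$ so that $X_1,X_2,Y_1,Y_2$ are nonempty, which is possible by (\ref{eq:sizes}). Then $D-S$ has no alternating path from $H_2$ to $H_1$. Indeed, a shortest one would have a nonempty interior contained in $Z$. Replacing its ends by the corresponding representatives, which have the same class and color, would give a backward route avoiding $S$.

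Let $A$ be the set of vertices reachable from $H_2$ by alternating paths in $D-S$, and let $B=V(D)\setminus(A\cup S)$. Since $H_2\subseteq A$ and $H_1\subseteq B$, both sets contain both colors. For $c=1,2$, there is no arc of $D$ from $A\cap V_c$ to $B\cap V_{3-c}$, so $|A\cap V_c|+|B\cap V_{3-c}|\leq n-K$. Adding the two inequalities gives $n-\nu\leq2n-2K$. With (\ref{eq:switches}), this yields
\begin{equation}\label{eq:total}
\sigma+\nu\geq2(K-l)\geq2k+2.
\end{equation}

It remains to balance the two directions. Call the interiors of $\nu$ disjoint backward routes \emph{blocks}, and order $Z$ so that each block is consecutive. Change the colors of the vertices of $Z$ one at a time in this order. At each moment put
\begin{align*}
g^+&=\#\{\text{unchanged switches}\}+\#\{\text{completely changed blocks}\},\\
g^-&=\#\{\text{changed switches}\}+\#\{\text{completely unchanged blocks}\}.
\end{align*}
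The current coloring has $g^+$ disjoint forward routes and $g^-$ disjoint backward routes. At most one block is partly changed, so $g^++g^-\geq\sigma+\nu-1\geq2k+1$. The difference $g^+-g^-$ moves from $\sigma-\nu$ to $\nu-\sigma$ in steps of size at most $2$. So at some moment $|g^+-g^-|\leq1$, and then $g^+,g^-\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Color $Z^*$ as in Claim \ref{cl:routes}. Consider the sets $N^+(v)\setminus Z^*$ and $N^-(v)\setminus Z^*$ for $v\in V(D)$, and the sets $(N^+(u)\cap N^-(v))\setminus Z^*$ for $u,v$ both in $X$ or both in $Y$. By (\ref{eq:sizes}), there are $O(K^2)$ of these sets, and each has at least $K-2|Z^*|\geq K/2$ vertices.

Independently, give each vertex outside $Z^*$ color $1$ with probability $1/(4m)$, color $2$ with probability $1/(4m)$, and otherwise no color. With probability at least
\[
1-O(K^2e^{-K/(64m)})-2e^{-n/(12m)},
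\]
each of the above sets has at least $k$ vertices of each color, and each color is given to at most $n/(2m)$ new vertices. This probability is positive, because $n>K\geq Cm(k+\log m)$. Fix such an outcome. Each color class now has at most $n/m$ vertices, so we can color further vertices to obtain $|V_1|=n_1$ and $|V_2|=n_2$. Both sizes exceed $k$.

Let $|S|<k$. By the choice of the coloring, $D[X_c,Y_{c'}]-S$ is nonempty and strongly connected for all $c,c'\in\{1,2\}$. Moreover, every vertex has in-neighbors and out-neighbors of both colors in $(X\cup Y)\setminus S$. It follows that $D[V_1]-S$ and $D[V_2]-S$ are strongly connected. In $D[V_1,V_2]-S$, each of $H_1\setminus S$ and $H_2\setminus S$ induces a strongly connected subdigraph. By Claim \ref{cl:routes}, some forward route and some backward route avoid $S$, and they join these two subdigraphs in both directions. Every vertex of $Z\setminus S$ has an in-neighbor and an out-neighbor of the opposite color in their union. Hence $D[V_1,V_2]-S$ is strongly connected.
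\end{proof}

\section{Concluding remark}

For $k=1$, the term $k+l+1$ in Theorem \ref{thm:main} can be lowered to $l+1$. In that case the first inequality in (\ref{eq:total}) gives $\sigma+\nu\geq2$. If $\sigma$ and $\nu$ are both positive, the initial coloring already proves Claim \ref{cl:routes}. Otherwise we change the colors of one switch or of one block. Together with the proof of Corollary \ref{cor}, this shows that $h(1,l,m)=l+1$ for $m\geq3$ and $l\geq Cm(1+\log m)$.

We have not optimized $C$, and it is far larger than the constant in Theorem \ref{thm:JGZ}. That theorem therefore remains numerically better when $l$ is comparable to $k$ and the orders are not prescribed. In this range our results give only the order of magnitude. The value $k+l+1$ cannot be correct throughout it, since tournaments already require connectivity $3k$ \cite{Qi}.

\begin{problem}
For fixed $m\geq3$, how large must $l$ be in terms of $k$ to ensure that $h(k,l,m)=k+l+1$?
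\end{problem}

The examples in Corollary \ref{cor} show that the coefficient of $l$ in Theorem \ref{thm:many} cannot be reduced when $t=2$. They rely on parity, and do not apply to more parts.

\begin{problem}
Fix $t\geq3$, the numbers $k,k_i,|Q_i|$, and the ratios $n_i/n$. Can the term $l$ in Theorem \ref{thm:many} be replaced by $O(\sqrt l)$?
\end{problem}

\end{document}
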